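\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\Ms}{\mathscr{M}}
\newcommand{\Ls}{\mathscr{L}}
\newcommand{\cl}{{\rm cl}}

\begin{document}

\title[The excluded minors for two classes of matroids]{A Short Proof of the Excluded-Minor Theorems for 2-Laminar and 2-Closure-Laminar Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fife and Oxley introduced the $2$-laminar and $2$-closure-laminar matroids and found the excluded minors for each class. This note obtains both lists from one short argument. The key step shows that, in an excluded minor, each of the two circuits that violate the definition contains a basis of the intersection of their closures. The fact that both classes are minor-closed follows from the same argument.
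\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

Undefined matroid notation and terms are as in Oxley's book~\cite{Oxley}. We call two circuits \emph{incomparable} when neither lies in the closure of the other. By work of Oxley, Prendergast, and Row~\cite{OPR}, the nested matroids of Crapo~\cite{Crapo} are the matroids with no incomparable circuits. Fife and Oxley~\cite{FO1} proved that the laminar matroids are those in which incomparable circuits are always disjoint. The excluded minors for these two classes were found in \cite{OPR} and \cite{FO1}, respectively.

In \cite{FO2}, Fife and Oxley extended these descriptions in two ways. A matroid is \emph{$k$-laminar} if $|C_1\cap C_2|<k$ for all incomparable circuits $C_1$ and $C_2$. It is \emph{$k$-closure-laminar} if $r(\cl(C_1)\cap\cl(C_2))<k$ for all such circuits. Equivalently, the closures of circuits that contain any given $k$-element independent set form a chain. The main results of \cite{FO2}, Theorems~3.6 and~3.7 in the arXiv numbering that we use throughout, list the excluded minors for the two classes when $k=2$. The first is proved by a counting argument on a chain of auxiliary circuits. The second is proved by a separate analysis of three cases according to the size of $C_1\cap C_2$, the last of which invokes the first theorem.

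Here we prove the two theorems together. We show at the outset that, in an excluded minor, each of two offending circuits $C_1$ and $C_2$ contains a basis of the flat $F=\cl(C_1)\cap\cl(C_2)$. The elements of $C_i-F$ are then in series in the restriction to $\cl(C_i)$, and one exchange determines this restriction. This replaces both the counting argument and the case analysis. We also need no prior proof that the classes are minor-closed.

The starting point, a pair of offending circuits in a minimal counterexample, is that of \cite{FO1,FO2}, as is the device of examining the circuits in a small extension of $C_1$. The arguments for Lemma~\ref{pair}(iii) and (iv) and for \ref{cross} are adapted from Lemma~3.5 and Theorem~3.6 of \cite{FO2}. They are given in full, and no result of \cite{FO1,FO2} is assumed. Section~\ref{Prelim} contains two elementary lemmas. In Section~\ref{EM}, we describe the excluded minors and prove the theorem.

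\section{Preliminaries}
\label{Prelim}

From now on, $\Ms$ is either the class of $2$-laminar matroids or the class of $2$-closure-laminar matroids. A pair $\{C_1,C_2\}$ of incomparable circuits is \emph{bad} if $|C_1\cap C_2|\ge2$ in the first case, and if $r(\cl(C_1)\cap\cl(C_2))\ge2$ in the second. Thus the members of $\Ms$ are the matroids with no bad pair. The intersection of two distinct circuits is independent. So, for either choice of $\Ms$, incomparable circuits with two common elements form a bad pair, and the closures of the circuits in a bad pair meet in a set of rank at least two.

We use the following standard facts from \cite{Oxley}. A circuit cannot have exactly one element outside a flat. A loopless matroid with a spanning circuit is connected, so every two of its elements lie in a common circuit. A matroid on a given set is determined by its rank and its non-spanning circuits. Finally, by strong circuit elimination, if $C$ and $D$ are circuits with $e\in C\cap D$ and $x\in C-D$, then $(C\cup D)-e$ contains a circuit that contains $x$.

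\begin{lemma}
\label{series}
Let $A\cup g$ be a circuit of a matroid $N$, where $A\ne\emptyset$ and $g\notin A$. Suppose that every circuit meeting $A$ contains $A$. Then, for each subset $Z$ of $E(N)-(A\cup g)$, the set $Z\cup A$ is a circuit if and only if $Z\cup g$ is a circuit.
\end{lemma}

\begin{proof}
Take $a$ in $A$. The circuits of $N/(A-a)$ are obtained from those of $N$ by replacing $A$ with $a$ wherever it occurs. In this contraction, $a$ and $g$ are parallel, so interchanging them is an automorphism.
\end{proof}

If $N=M/X\ba Y$ and $C$ is a circuit of $N$, then $M$ has a circuit $\widehat C$ with $C\subseteq\widehat C\subseteq C\cup X$. We call $\widehat C$ a \emph{lift} of $C$.

\begin{lemma}
\label{lift}
Let $C$ and $D$ be circuits of a minor $N$ of $M$, with lifts $\widehat C$ and $\widehat D$. If $C\not\subseteq\cl_N(D)$, then $\widehat C\not\subseteq\cl_M(\widehat D)$.
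\end{lemma}

\begin{proof}
We have $\cl_M(\widehat D)\cap E(N)\subseteq\cl_M(D\cup X)\cap E(N)=\cl_N(D)$.
\end{proof}

\section{Excluded Minors}
\label{EM}

We first recall the matroids of \cite{FO2}. The ground set of each is a disjoint union $A_1\cup A_2\cup F$ with $|A_1|=|A_2|\ge2$.

For $n\ge4$, join two vertices by internally disjoint paths $A_1$, $A_2$, and $F$ having $n-2$, $n-2$, and $2$ edges. Truncating the cycle matroid of this graph to rank $n$ gives $M_n(2)$. Its non-spanning circuits are $C_1=A_1\cup F$ and $C_2=A_2\cup F$, along with $A_1\cup A_2$ when $n=4$. Thus $M_4(2)\cong M(K_{2,3})$. Relaxing the circuit-hyperplane $A_1\cup A_2$ of $M_4(2)$ gives $M^-(K_{2,3})$, whose only non-spanning circuits are $C_1$ and $C_2$.

Now let $F$ be a cycle with three or four edges, let $g_1$ and $g_2$ be distinct edges of $F$, and let $n>|F|$. For each $i$ in $\{1,2\}$, join the ends of $g_i$ by a new path $A_i$ having $n-|F|+1$ edges. Truncating the cycle matroid to rank $n$ gives $P_n(2)$ when $|F|=3$ and $N_n(2)$ when $|F|=4$. The non-spanning circuits are the cycles with at most $n$ edges, namely
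\[
F,\quad A_1\cup g_1,\quad A_2\cup g_2,\quad C_1=A_1\cup(F-g_1),\quad C_2=A_2\cup(F-g_2).
\]

These lists show that, in all of the above matroids, $\cl(C_i)=A_i\cup F$ and every non-spanning circuit other than $C_1$ and $C_2$ is a flat. Let $\Ls$ consist of $M^-(K_{2,3})$ and all $M_n(2)$ with $n\ge4$, together with all $N_n(2)$ with $n\ge5$ if $\Ms$ is the $2$-laminar class, or all $P_n(2)$ with $n\ge4$ if $\Ms$ is the $2$-closure-laminar class.

\begin{lemma}
\label{list}
Let $N$ be a member of $\Ls$. Then
\begin{itemize}
\item[(i)] no matroid with an $N$-minor is in $\Ms$; and
\item[(ii)] $N\ba e$ is in $\Ms$ for every element $e$ of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M$ have $N$ as a minor. By Lemma~\ref{lift}, the lifts $\widehat C_1$ and $\widehat C_2$ are incomparable. Unless $N$ is some $P_n(2)$, they have two common elements, so they form a bad pair. Suppose that $N=P_n(2)$ and $M\in\Ms$. For each $i$, the circuits $\widehat F$ and $\widehat C_i$ have two common elements, and $\widehat C_i\not\subseteq\cl_M(\widehat F)$ by Lemma~\ref{lift}. Hence $\widehat F\subseteq\cl_M(\widehat C_i)$. As $r_M(\widehat F)\ge2$ and $\Ms$ is the $2$-closure-laminar class, $\{\widehat C_1,\widehat C_2\}$ is again bad; a contradiction. Thus (i) holds.

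A bad pair of $N\ba e$ is a bad pair of $N$, and its circuits are non-spanning. So (ii) holds provided every bad pair of $N$ has union $E(N)$. In $M_n(2)$ and $M^-(K_{2,3})$, every two non-spanning circuits have this union. In $N_n(2)$ and $P_n(2)$, the closures of two non-spanning circuits are nested or share at most one element, unless the circuits are $C_1$ and $C_2$; and $C_1\cup C_2=E(N)$.
\end{proof}

Call a matroid \emph{minimal} if it is not in $\Ms$ but all of its proper minors are. For a bad pair $\{C_1,C_2\}$ in an arbitrary matroid, we write
\[
H_i=\cl(C_i),\qquad F=H_1\cap H_2,\qquad A_i=C_i-F,\qquad B_i=C_i\cap F.
\]
Since $C_1$ and $C_2$ are incomparable, $A_i$ is non-empty, so $B_i$ is independent. Moreover, \emph{every circuit in $H_1$ that meets $A_1$ is incomparable with $C_2$}, because it is not contained in $H_2$ and its closure does not contain $C_2$.

\begin{lemma}
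\label{pair}
Let $\{C_1,C_2\}$ be a bad pair in a minimal matroid $M$. Then
\begin{itemize}
\item[(i)] $B_1$ and $B_2$ are bases of $F$;
\item[(ii)] $E(M)=C_1\cup C_2$;
\item[(iii)] $H_1$ and $H_2$ are hyperplanes, so $|C_1|=|C_2|=r(M)$; and
\item[(iv)] $|C_1\cap C_2|\le2$. Also, if $\Ms$ is the $2$-closure-laminar class and $C_1$ meets $C_2$, then $r(F)=2$.
\end{itemize}
\end{lemma}

\begin{proof}
A bad pair $\{D,C_2\}$ remains bad in $M|(D\cup H_2)$. By minimality, $D\cup H_2=E(M)$. Therefore

\begin{sublemma}
\label{contain}
every circuit that forms a bad pair with $C_2$ contains $A_1$.
\end{sublemma}

Suppose that $B_1=\emptyset$. Then $A_1=C_1$, and $\Ms$ is the $2$-closure-laminar class. Take an independent subset $\{x,y\}$ of $F$. The matroid $M|(C_1\cup\{x,y\})$ is loopless and has $C_1$ as a spanning circuit, so it has a circuit $D$ containing $\{x,y\}$. Now $D$ meets $C_1$ but does not contain it. As $\{D,C_2\}$ is bad, this contradicts \ref{contain}.

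We may thus choose $x$ in $B_1$, taking $x$ in $C_1\cap C_2$ if this set is non-empty. Suppose that $F-\cl(B_1)$ has an element $g$. Then $B_1\cup g$ is independent, so every circuit in $C_1\cup g$ meets $A_1$. As $C_1-x$ spans $g$, there is a circuit $D_0$ in $(C_1-x)\cup g$. Take $e$ in $D_0\cap A_1$. Strong circuit elimination on $C_1$ and $D_0$ gives a circuit $D$ with $x\in D\subseteq(C_1\cup g)-e$, and $g\in D$ since $C_1-e$ is independent. Hence $D$ is incomparable with $C_2$ and contains the independent subset $\{x,g\}$ of $H_2$. If $\Ms$ is the $2$-laminar class, then minimality gives $E(M)=C_1\cup C_2$, so $\{x,g\}\subseteq C_2$. For either class, then, $\{D,C_2\}$ is bad. As $e\in A_1-D$, this contradicts \ref{contain}. Thus $B_1$ spans $F$, and (i) follows by symmetry.

By (i), the pair $\{C_1,C_2\}$ remains bad in $M|(C_1\cup C_2)$. Hence (ii) holds.

Take $e$ in $A_2$. As $e\notin H_1$, the sets $C_1$ and $C_2-e$ are circuits of $M/e$. They meet in $C_1\cap C_2$, and their closures contain $F$, whose rank is unchanged. Since $M/e\in\Ms$, one of them lies in the closure of the other. But $C_1\not\subseteq H_2-e=\cl_{M/e}(C_2-e)$. Hence $C_1\cup e$ spans $C_2$ in $M$, and so it spans $M$. By symmetry, (iii) holds.

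Finally, if $e\in C_1\cap C_2$, then $C_1-e$ and $C_2-e$ are incomparable circuits of $M/e$. They share $|C_1\cap C_2|-1$ elements, and their closures meet in a set of rank $r(F)-1$. As they do not form a bad pair, (iv) holds.
\end{proof}

We can now prove the two theorems of Fife and Oxley. In the January 2018 version of \cite{FO2}, the statement of Theorem~3.7 restricts $P_n(2)$ to $n\ge5$. This is a misprint: Lemma~3.2 and the proof of Theorem~3.7 there both have $n\ge4$.

\begin{theorem}
\label{main}
The classes of $2$-laminar and $2$-closure-laminar matroids are minor-closed. Their excluded minors are, respectively,
\begin{itemize}
\item[(i)] $M^-(K_{2,3})$, the matroids $M_n(2)$ with $n\ge4$, and the matroids $N_n(2)$ with $n\ge5$; and
\item[(ii)] $M^-(K_{2,3})$, the matroids $M_n(2)$ with $n\ge4$, and the matroids $P_n(2)$ with $n\ge4$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M$ be minimal of rank $n$, and fix a bad pair $\{C_1,C_2\}$. We show first that $M$ is isomorphic to a member of $\Ls$. By Lemma~\ref{pair}(ii), $E(M)$ is the disjoint union of $A_1$, $A_2$, and $F$, while $H_i=A_i\cup F$ and $F=B_1\cup B_2$.

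\begin{sublemma}
\label{ser}
A circuit that meets $A_i$ has at least two elements in $A_i$. If it lies in $H_i$, then it contains $A_i$.
\end{sublemma}

The first part holds because $A_i$ is the complement of a flat. For the second, take $e$ in $A_i$. The independent set $C_i-e$ contains a basis of $F$, so every element of $A_i-e$ is a coloop of $M|(H_i-e)$. Thus a circuit in $H_i$ that avoids $e$ avoids $A_i$, and \ref{ser} holds. In particular, $|A_i|\ge2$.

\begin{sublemma}
\label{inside}
Either
\begin{itemize}
\item[(a)] $B_1=B_2$, in which case $|F|=2$ and $H_i=C_i$ for each $i$; or
\item[(b)] $F$ is a circuit with three or four elements, and it has distinct elements $g_1$ and $g_2$ such that, for each $i$, the circuits in $H_i$ are $F$, $A_i\cup g_i$, and $C_i=A_i\cup(F-g_i)$.
\end{itemize}
\end{sublemma}

If $B_1=B_2$, then $F=C_1\cap C_2$, and (a) follows from Lemma~\ref{pair}(iv). Assume that $B_1\ne B_2$. As both are bases of $F$, the set $B_1-B_2$ is non-empty and $A_1\cup B_2$ has $n$ elements. The latter set lies in the hyperplane $H_1$, so it contains a circuit $D$. Since $B_2$ is independent, $D\supseteq A_1$ by \ref{ser}. Now $D\cup C_2$ avoids $B_1-B_2$. Hence, by Lemma~\ref{pair}(ii), the incomparable circuits $D$ and $C_2$ do not form a bad pair, so $|D\cap B_2|\le1$. As $D$ cannot be a proper subset of $C_1$, it follows that $D=A_1\cup g_1$ for some $g_1$ in $B_2-B_1$. Symmetrically, $A_2\cup g_2$ is a circuit for some $g_2$ in $B_1-B_2$.

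Applying Lemma~\ref{series} in $M|H_2$ to the circuit $A_2\cup B_2$ shows that $B_2\cup g_2$ is a circuit. Applying it in $M|H_1$ to this new circuit shows that
\[
C_1'=A_1\cup(B_2-g_1)\cup g_2
\]
is a circuit. As $C_1'$ has $n$ elements, its closure is $H_1$. It also contains $C_1\cap C_2$. Hence $\{C_1',C_2\}$ is bad, so $E(M)=C_1'\cup C_2$. Therefore $F$ is the circuit $B_2\cup g_2$, and $B_i=F-g_i$ for each $i$. Now $|F|=r(F)+1\ge3$ and $|F|=|C_1\cap C_2|+2\le4$. By \ref{ser} and Lemma~\ref{series}, every circuit in $H_i$ other than $F$ and $A_i\cup g_i$ has the form $A_i\cup Z$, where $Z\subseteq F-g_i$ and $Z\cup g_i$ is a circuit. This forces $Z=F-g_i$, so (b) holds.

\begin{sublemma}
\label{cross}
If a non-spanning circuit $C$ lies in neither $H_1$ nor $H_2$, then {\rm (a)} holds, $n=4$, and $C=A_1\cup A_2$.
\end{sublemma}

Such a circuit meets both $A_1$ and $A_2$, so $|C\cap C_i|\ge2$ for each $i$ by \ref{ser}. It is non-spanning and is not contained in the hyperplane $H_i$, so it does not span $C_i$. Thus $\{C,C_1\}$ and $\{C,C_2\}$ are bad. By Lemma~\ref{pair}, $E(M)=C\cup C_2$ and $|C\cap C_1|\le2$. Hence
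\[
A_1\subseteq C_1-C_2\subseteq C\cap C_1,
\]
and these three sets are equal and have two elements. The first equality gives $B_1=B_2$. By symmetry, $C\cap C_2=A_2$. Therefore $C=A_1\cup A_2$ and $n=|A_1|+|F|=4$, so \ref{cross} holds.

We now know all of the non-spanning circuits of $M$. In case (a), $n=|A_1|+2\ge4$, and $M$ is isomorphic to $M_n(2)$ or $M^-(K_{2,3})$. In case (b), $n=|A_1|+|F|-1>|F|$. If $|F|=3$, then $M\cong P_n(2)$ and $|C_1\cap C_2|=1$, so $\Ms$ is the $2$-closure-laminar class. If $|F|=4$, then $M\cong N_n(2)$, and Lemma~\ref{pair}(iv) shows that $\Ms$ is the $2$-laminar class. In every case, $M$ is isomorphic to a member of $\Ls$.

Every matroid outside $\Ms$ has a minimal minor. Together with Lemma~\ref{list}(i), this shows that a matroid is in $\Ms$ if and only if it has no minor isomorphic to a member of $\Ls$. In particular, $\Ms$ is minor-closed.

It remains to check that no member $N'$ of $\Ls$ is isomorphic to a proper minor of a member $N$ of $\Ls$. Assume the contrary. By Lemma~\ref{list}, no single-element deletion of $N$ has an $N'$-minor, so $N'\cong N/X$ for some non-empty independent set $X$. Thus $N'$ has the same corank as $N$ and smaller rank. Each rank-$n$ member of $\Ls$ has corank $n-2$, except for $P_n(2)$, which has corank $n-1$. Hence $N'=P_n(2)$ and $N=M_{n+1}(2)$ for some $n\ge4$, and $|X|=1$. This is impossible, since $P_n(2)$ has a triangle while every circuit of $M_{n+1}(2)$ has at least five elements.
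\end{proof}

\end{document}
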